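\documentclass[11pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pv}{\mathrm{p.v.}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of global existence in the Lipschitz class\\
for the N-Peskin problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

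\begin{abstract}
The N-Peskin problem is the scalar contour equation obtained by keeping only the
radial velocity of an elastic string in Stokes flow. Gancedo, Granero-Belinch\'on
and Scrobogna proved that small Lipschitz data give global weak solutions whose
Lipschitz norm does not grow and whose slope decays exponentially. We give a short,
self-contained proof of this theorem. The nonlinearity and its derivative are
bounded pointwise by $\Gamma(h')$, the nonnegative defect in the product rule for
the half-Laplacian, and the equation for $(h')^2$ controls exactly this quantity.
The solution is then obtained by a contraction on the whole time axis, with no
regularized problem and no compactness argument.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A closed Hookean string $X(s,t)$, $s\in\bS^1$, immersed in a planar Stokes fluid
moves according to
\begin{equation}\label{eq:peskin}
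\partial_tX(s)=\int G\big(X(s)-X(\sigma)\big)X''(\sigma)\dd\sigma,
\qquad
G(z)=\frac1{4\pi}\Big(-\log|z|\,I+\frac{z\otimes z}{|z|^2}\Big).
\end{equation}
This is the two-dimensional Peskin problem, named after the work \cite{Peskin} on
heart valves. Its equilibria are the uniformly parametrized circles, and the
Lipschitz seminorm is invariant under its scaling.

Lin \& Tong \cite{LT} and Mori, Rodenberg \& Spirn \cite{MRS} proved local
well-posedness and stability of circles in subcritical spaces. At critical
regularity, Garc\'ia-Ju\'arez, Mori \& Strain \cite{GMS} worked in the Wiener
algebra and Chen \& Nguyen \cite{CN} in $\dot B^1_{\infty,\infty}$. Nonlinear
tension laws were treated by Cameron \& Strain \cite{CS}, Garc\'ia-Ju\'arez \&
Haziot \cite{GH} and Chen, Hu \& Nguyen \cite{CHN}. The critical estimates in
\cite{CN,CS,GH,CHN} use Besov spaces, paraproducts or Schauder theory.
Tong \& Wei \cite{TW} found extremum principles for geometric quantities of the
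string.

Gancedo, Granero-Belinch\'on \& Scrobogna \cite{GGS} introduced a scalar model of
\eqref{eq:peskin}, the \emph{N-Peskin problem}, and solved it globally for small
Lipschitz data. They expand the equations for the unknown $h$ and for $h'$ term by
term at their extrema. They then prove an $H^1$ energy estimate and a bound for
$\partial_th$, and pass to the limit in a viscous approximation. The other works
cited above concern the vector problem, and we know of no second proof of the
theorem of \cite{GGS}.

Here we derive that theorem from an explicit formula for the nonlinearity,
\eqref{eq:N} below, which is quadratic in the first derivatives of a normalized
chord and remains so after differentiation. Beyond this formula we use only basic
real analysis, the Poisson kernel and the contraction principle.

Several ingredients are borrowed. The complex form of \eqref{eq:peskin} is taken
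from \cite{TW}, and the normalized chord appears in \cite{GH}. That the remainder
is quadratic in increments of $X'$ is already exploited in \cite{CN}. The identity
for $\Lambda(u^2)$ is the one behind the inequality of C\'ordoba \& C\'ordoba
\cite{CC}, and the idea of following $\max|h|$ in time is the one used in
\cite{CC,GGS}. Our fixed point space is the deterministic counterpart of the one
that Tevzadze \cite{Tev} used for quadratic backward stochastic equations, which
Kazi-Tani, Possama\"i \& Zhou \cite{KPZ} extended to jump processes. It is also
close to the spaces of Koch \& Tataru \cite{KT} and Koch \& Lamm \cite{KL},
adapted to the half-harmonic map flow by K.~Koch \& Melcher \cite{KM}. The new
point, as far as we know, is Proposition~\ref{prop:N}, which places the N-Peskin
problem within reach of this scheme.

Section~\ref{sec:main} states the problem and the theorem.
Section~\ref{sec:linear} contains the linear estimates and Section~\ref{sec:N} the
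nonlinear ones. Section~\ref{sec:apriori} proves the decay, and
Section~\ref{sec:proof} constructs the solution.

\subsection{Notation}

We identify $\mathbb R^2$ with $\mathbb C$ and set
$\bS^1=\mathbb R/2\pi\mathbb Z$. Integrals without limits are over $\bS^1$, primes
are derivatives in space, and $C$ denotes universal constants. The Lipschitz norm
is the one estimated in \cite{GGS},
\[
|f|_{W^{1,\infty}}=|f|_{L^\infty}+|f'|_{L^\infty}.
\]
For $s,\sigma\in\bS^1$ we always write $\alpha=\sigma-s\in[-\pi,\pi]$. Let
$\Lambda$ be the Fourier multiplier $|n|$ and let
$k(\alpha)=\big(16\pi\sin^2(\alpha/2)\big)^{-1}$. We use
\[
\tfrac14\Lambda f(s)=\pv\!\int k(\alpha)\big(f(s)-f(\sigma)\big)\dd\sigma,
\qquad
\Gamma(f)(s):=\int k(\alpha)\big(f(s)-f(\sigma)\big)^2\dd\sigma .
\]
For Lipschitz $f$ the first formula holds for a.e.\ $s$. The semigroup
$P_t=e^{-t\Lambda/4}$ is convolution with the Poisson kernel
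\[
k_t(\alpha)=\frac1{2\pi}\,\frac{1-e^{-t/2}}{1-2e^{-t/4}\cos\alpha+e^{-t/2}} .
\]
This kernel is positive, has integral one, and satisfies
$k_t(\alpha)/t\to k(\alpha)$ as $t\to0$ for $\alpha\neq0$. Finally,
\[
Sf(t)=\int_0^tP_{t-\tau}f(\tau)\dd\tau .
\]
For integrable $u_0$ and $f$, the function $u=P_tu_0+Sf$ is continuous in time with
values in $L^1$. It is the unique weak solution of
$\partial_tu+\frac14\Lambda u=f$, $u(0)=u_0$, as one sees on Fourier coefficients.

\section{Main result and methodology}\label{sec:main}

\subsection{The N-Peskin problem in complex form}

Let $\gamma(s)=e^{is}$, $r=1+h$ and $Y=r\gamma$. The model of \cite{GGS} is
\begin{equation}\label{eq:model}
\partial_th+\gamma\cdot\dot M=F(h):=\gamma(s)\cdot\int G\big(Y(s)-Y(\sigma)\big)Y''(\sigma)\dd\sigma,
\qquad
\dot M=\frac1{8\pi}\int h(\sigma)\gamma(\sigma)\dd\sigma .
\end{equation}
To give $F(h)$ a meaning when $h$ has no second derivative, one integrates by
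parts. Put
\[
Z(s,\sigma)=e^{-is}\big(Y(\sigma)-Y(s)\big)=r(\sigma)e^{i\alpha}-r(s).
\]
In complex notation $4\pi G(z)v=-v\log|z|+\frac v2+\frac z{2\bar z}\bar v$. Hence,
for smooth $h>-1$,
\[
4\pi\int G(Z)Z_{\sigma\sigma}\dd\sigma
=\pv\!\int\Big[\Re\Big(\frac{Z_\sigma}Z\Big)Z_\sigma
-\frac12\partial_\sigma\Big(\frac Z{\bar Z}\Big)\bar Z_\sigma\Big]\dd\sigma
=\pv\!\int\Re\Big(\frac{Z_\sigma^2}{Z^2}\Big)Z\dd\sigma .
\]
Since $G$ is even and commutes with rotations, taking real parts gives
\begin{equation}\label{eq:F}
F(h)=\frac1{4\pi}\,\pv\!\int\Re\Big(\frac{Z_\sigma^2}{Z^2}\Big)\Re Z\dd\sigma .
\end{equation}
We show in Section~\ref{sec:N} that for $h\in H^{3/2}$ with
$|h|_{W^{1,\infty}}\le\frac14$ this principal value exists a.e. It is also the
limit of the original expression \eqref{eq:model} along mollifications of $h$
(Remark~\ref{rem:moll}). As in \cite{GGS}, we write \eqref{eq:model} as
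\begin{equation}\label{eq:NP}
\partial_th+\tfrac14\Lambda h=\cN(h),
\qquad
\cN(h):=F(h)+\tfrac14\Lambda h-\frac1{8\pi}\int h(\sigma)\cos\alpha\dd\sigma .
\end{equation}

\begin{definition}\label{def:weak}
A function $h$ is a weak solution of the N-Peskin problem on $[0,T)$ with datum
$h_0$ if, for every $\varphi\in C_c^\infty(\bS^1\times[0,T))$,
\[
\int_0^T\!\!\int\Big(-h\,\partial_t\varphi+\tfrac14h\,\Lambda\varphi-\cN(h)\varphi\Big)\dd s\dd t
=\int h_0(s)\varphi(s,0)\dd s .
\]
\end{definition}

\subsection{Main result}

\begin{theorem}\label{thm}
There is a universal constant $c_0>0$ with the following property. If
$|h_0|_{W^{1,\infty}}\le c_0$, then the N-Peskin problem has a global weak solution
with datum $h_0$ such that, for every $T<\infty$,
\[
h\in L^\infty\big([0,T);W^{1,\infty}\big)\cap C\big([0,T);H^1\big)\cap L^2\big([0,T);H^{3/2}\big).
\]
Moreover, for every $t\ge0$,
\begin{equation}\label{eq:decay}
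|h(t)|_{W^{1,\infty}}\le|h_0|_{W^{1,\infty}},
\qquad
|h'(t)|_{L^\infty}\le|h_0'|_{L^\infty}\,e^{-t/32}.
\end{equation}
\end{theorem}

This is the main theorem of \cite{GGS}, with the rate $\delta(h_0)$ replaced by a
universal one. The proof also gives uniqueness among small solutions
(Remark~\ref{rem:unique}).

\subsection{Methodology}

The mechanism is visible on any equation of the form
\[
\partial_tu+\tfrac14\Lambda u=f,\qquad |f|\le K\,\Gamma(u).
\]
For smooth $u$, the identity $a^2-b^2=2a(a-b)-(a-b)^2$ gives
$\frac14\Lambda(u^2)=\frac12u\Lambda u-\Gamma(u)$. Therefore
\begin{equation}\label{eq:square}
\big(\partial_t+\tfrac14\Lambda\big)u^2+\Gamma(u)=2uf ,
\end{equation}
and the right-hand side is absorbed by $\Gamma(u)$ when $u$ is small. We use
\eqref{eq:square} in three ways.
\begin{enumerate}
\item It bounds $S\Gamma(u)$ in $L^\infty$. This quantity in turn bounds $Sf$, so
a fixed point argument closes.
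\item Integrated in space, it bounds $u$ in $L^2_tH^{1/2}$.
\item If $u$ has zero mean, then $u^2\le8\Gamma(u)$, so $|u|_{L^\infty}$ decays
exponentially.
\end{enumerate}
The main task is to show that $u=h'$ solves such an equation.

\section{Pointwise estimates for \texorpdfstring{$\Lambda$}{Lambda} and its semigroup}\label{sec:linear}

\begin{lemma}\label{lem:gamma}
Let $h$ be Lipschitz and let $D(s,\sigma)=(h(\sigma)-h(s))/\alpha$. Then
$\int\Gamma(h')\dd s=\frac12|\Lambda^{1/2}h'|_{L^2}^2$ and, for a.e.\ $s$,
\[
h'(s)^2\le8\,\Gamma(h')(s),
\qquad
\int\frac{|h'(\sigma)-h'(s)|^2+|D-h'(s)|^2}{\alpha^2}\dd\sigma\le C\,\Gamma(h')(s).
\]
\end{lemma}

\begin{proof}
The identity is Plancherel's theorem. Since $h'$ has zero mean,
$\int|h'(\sigma)-h'(s)|^2\dd\sigma\ge2\pi h'(s)^2$, and $k\ge1/(16\pi)$ gives the
first inequality. For the second, note that $\alpha^{-2}\le4\pi k(\alpha)$ and
$D=\int_0^1h'(s+\lambda\alpha)\dd\lambda$. By Jensen's inequality and the change of
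variable $y=\lambda\alpha$,
\[
\int\frac{|D-h'(s)|^2}{\alpha^2}\dd\sigma
\le\int_0^1\lambda\int_{|y|\le\lambda\pi}\frac{|h'(s+y)-h'(s)|^2}{y^2}\dd y\dd\lambda
\le2\pi\,\Gamma(h')(s).\qedhere
\]
\end{proof}

The next lemma is \eqref{eq:square} for rough solutions.

\begin{lemma}\label{lem:square}
Let $u_0\in L^\infty$ and $f\in L^1(\bS^1\times(0,T))$, and assume that
$u=P_tu_0+Sf$ is bounded. Then, for every $t\le T$,
\[
u^2+S\Gamma(u)\le P_t(u_0^2)+2S(uf)\qquad\text{a.e.\ on }\bS^1 .
\]
\end{lemma}

\begin{proof}
The function $u_\eps=P_\eps u$ is smooth in space and absolutely continuous in
time, and it solves the linear equation with source $f_\eps=P_\eps f$. So
\eqref{eq:square} applies, and Duhamel's formula gives
\[
u_\eps^2+S\Gamma(u_\eps)=P_t\big((P_\eps u_0)^2\big)+2S(u_\eps f_\eps).
\]
As $\eps\to0$, we have $u_\eps\to u$ boundedly and a.e.\ at each time, and
$f_\eps\to f$ in $L^1(\bS^1\times(0,T))$. For fixed $t$, the right-hand side thus
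converges in $L^1$, and a.e.\ along a subsequence. Apply Fatou's lemma on the left.
\end{proof}

For functions on $\bS^1\times[0,\infty)$ we define
\[
\|f\|_\cY=\sup_{t>0}\big|(S|f|)(t)\big|_{L^\infty},
\qquad
\|h\|_\cX=\sup_{t\ge0}|h(t)|_{W^{1,\infty}}+\|\Gamma(h')\|_\cY^{1/2},
\]
and we let $\cX$ be the set of $h\in C([0,\infty);H^1)$ with $\|h\|_\cX<\infty$.
The last term of $\|h\|_\cX$ is a supremum of weighted $L^2$ norms of the
increments of $h'$. It is therefore a seminorm, lower semicontinuous by Fatou's
lemma, and $\cX$ is a Banach space. Since $P_t$ preserves integrals,
\begin{equation}\label{eq:L1}
\int_0^\infty\!\!\int|f|\dd s\dd t\le2\pi\|f\|_\cY,
\qquad\text{and so}\qquad
\int_0^\infty|\Lambda^{1/2}h'|_{L^2}^2\dd t\le4\pi\|h\|_\cX^2 .
\end{equation}

\begin{lemma}\label{lem:linear}
If $\Theta:=|h_0|_{W^{1,\infty}}+\|f\|_\cY+\|f'\|_\cY$ is finite, then
$h=P_th_0+Sf$ belongs to $\cX$ and $\|h\|_\cX\le3\Theta$.
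\end{lemma}

\begin{proof}
Since $h'=P_th_0'+Sf'$, we have $|h(t)|_{W^{1,\infty}}\le\Theta$. By \eqref{eq:L1},
$h$ is continuous with values in $W^{1,1}$. Being bounded in $W^{1,\infty}$, it is
continuous with values in $H^1$. Lemma~\ref{lem:square} with $u=h'$ gives
$S\Gamma(h')\le\Theta^2+2\Theta^2$, and $1+\sqrt3\le3$.
\end{proof}

The last lemma is needed only for the first inequality in \eqref{eq:decay}.

\begin{lemma}\label{lem:max}
Let $h=P_th_0+Sf$ with $h_0\in C(\bS^1)$ and $f\in L^1(0,T;C(\bS^1))$. Let
$b\in L^1(0,T)$, and assume that for a.e.\ $t$ and every $s$
\[
|f(s,t)|\le b(t)+\int k(\alpha)\,|h(\sigma,t)-h(s,t)|\dd\sigma .
\]
Then $|h(t)|_{L^\infty}\le|h_0|_{L^\infty}+\int_0^tb$ for all $t\le T$.
\end{lemma}

\begin{proof}
The function $h$ is continuous. Put $\mu(t)=|h(t)|_{L^\infty}$. For $0<\tau\le t$,
\begin{equation}\label{eq:restart}
h(t)=P_\tau h(t-\tau)+\int_{t-\tau}^tP_{t-\theta}f(\theta)\dd\theta ,
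\end{equation}
so $\mu(t)-\int_0^t|f|_{L^\infty}$ is nonincreasing. Hence $\mu$ is differentiable
a.e.\ and $\mu(t)-\mu(0)\le\int_0^t\dot\mu$. It suffices to prove that
$\dot\mu\le b$ a.e.

Fix a time $t>0$ at which $\mu$ is differentiable, the hypothesis holds, and the
$C(\bS^1)$-valued function $f$ has a Lebesgue point. After changing the signs of
$h$ and $f$ if necessary, choose $s$ with $h(s,t)=\mu(t)$. At this point
\eqref{eq:restart} reads, as $\tau\to0$,
\[
\frac{\mu(t)-\mu(t-\tau)}\tau
+\int\frac{k_\tau(\alpha)}\tau\big(\mu(t-\tau)-h(\sigma,t-\tau)\big)\dd\sigma
=f(s,t)+o(1).
\]
The integrand is nonnegative, so Fatou's lemma yields
\[
\dot\mu(t)+\int k(\alpha)\,|h(\sigma,t)-h(s,t)|\dd\sigma\le f(s,t).
\]
In particular the integral is finite, and the hypothesis gives
$\dot\mu(t)\le b(t)$.
\end{proof}

\section{Pointwise estimates for the nonlinearity}\label{sec:N}

\begin{prop}\label{prop:N}
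There is a universal $K\ge1$ with the following property. Let $h,g\in H^{3/2}$ have
$W^{1,\infty}$ norm at most $\frac14$. Then $\cN(h),\cN(g)\in W^{1,1}$ and, a.e.,
\begin{multline}\label{eq:Ndiff}
|\cN(h)-\cN(g)|+|\cN(h)'-\cN(g)'|\\
\le K\big(\Gamma(h')^{1/2}+\Gamma(g')^{1/2}\big)\Gamma(h'-g')^{1/2}
+K|h-g|_{W^{1,\infty}}\Gamma(g').
\end{multline}
In particular, since $\cN(0)=0$,
\begin{equation}\label{eq:Ngamma}
|\cN(h)|+|\cN(h)'|\le K\,\Gamma(h').
\end{equation}
Moreover, the continuous representative of $\cN(h)$ satisfies, for every $s$,
\begin{equation}\label{eq:Nmax}
|\cN(h)(s)|\le K|h'|_{L^\infty}^2\Big(1+\int k(\alpha)\,|h(\sigma)-h(s)|\dd\sigma\Big).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the normalized chord.} Let $E=e^{i\alpha}-1$ and
$\beta(\alpha)=\alpha e^{i\alpha}/E$. The function $\beta$ is smooth on
$[-\pi,\pi]$, with $|\beta|\le\pi/2$ and $\Re\beta=\alpha/2$. With $D$ as in
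Lemma~\ref{lem:gamma}, define
\begin{equation}\label{eq:W}
W(s,\sigma)=\frac{Y(\sigma)-Y(s)}{e^{i\sigma}-e^{is}}=\frac ZE=1+h(s)+\beta(\alpha)D .
\end{equation}
Then $W$ is symmetric, $|W-1|\le\frac12$, and $W+\bar W=r(s)+r(\sigma)$. Its
derivatives are
\[
W_s=h'(s)-\beta'D+\beta\,\frac{D-h'(s)}\alpha,
\qquad
W_\sigma=\beta'D+\beta\,\frac{h'(\sigma)-D}\alpha .
\]
The vector $V=(\Im W,W_s,W_\sigma)$ is linear in $h$. The formulas above and
Lemma~\ref{lem:gamma} give, for any Lipschitz $h$,
\begin{equation}\label{eq:V}
|\Im W|+|\alpha W_s|+|\alpha W_\sigma|\le C|h'|_{L^\infty},
\qquad
\int|V|^2\dd\sigma\le C\,\Gamma(h')(s).
\end{equation}
As $h\in H^{3/2}$, it follows that $V\in L^2(\bS^1\times\bS^1)$. Now $W(s,\cdot)$
is locally Lipschitz away from $s$, and it is continuous at $s$ if $h'(s)$ exists.
So $W(s,\cdot)\in H^1(\bS^1)$ for a.e.\ $s$, which justifies the integrations by
parts below.

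\medskip
\emph{Step 2: a formula for $\cN$.} From $Z=EW$ we get
$Z_\sigma/Z=\kappa+W_\sigma/W$, where
\[
\kappa=\frac{ie^{i\alpha}}E=\frac{e^{i\alpha/2}}{2\sin(\alpha/2)},
\qquad \kappa Z=ie^{i\alpha}W,\qquad \bar\kappa Z=iW .
\]
Expanding the square,
\[
\Re\Big(\frac{Z_\sigma^2}{Z^2}\Big)Z
=\frac{\cos\alpha}{4\sin^2(\alpha/2)}\,Z+ie^{i\alpha}W_\sigma
+iW\frac{\bar W_\sigma}{\bar W}+\Re\Big(\frac{W_\sigma^2}{W^2}\Big)Z .
\]
We integrate the real part of each term. Since
\begin{equation}\label{eq:ReZ}
\Re Z=h(\sigma)-h(s)-2\sin^2(\alpha/2)\,r(\sigma),
\end{equation}
the first term contributes
\[
\pv\!\int\Big[\frac{h(\sigma)-h(s)}{4\sin^2(\alpha/2)}
-\frac{h(\sigma)-h(s)}2-\frac{r(\sigma)\cos\alpha}2\Big]\dd\sigma .
\]
We integrate the second by parts and use $W=r(\sigma)+(h(\sigma)-h(s))/E$. It
contributes
\[
\int\Re(e^{i\alpha}W)\dd\sigma=\int\Big[r(\sigma)\cos\alpha+\frac{h(\sigma)-h(s)}2\Big]\dd\sigma .
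\]
These two add up to $-\pi\Lambda h+\frac12\int h(\sigma)\cos\alpha\dd\sigma$. After
division by $4\pi$, this cancels the linear terms in the definition \eqref{eq:NP}
of $\cN$. In the third term we substitute $W=r(s)+r(\sigma)-\bar W$ and use
$\int\bar W_\sigma\dd\sigma=0$. It contributes
\[
\int\big(r(s)+r(\sigma)\big)\,\partial_\sigma\arg W\dd\sigma=-\int h'(\sigma)\arg W\dd\sigma .
\]
The fourth term is integrable. Hence \eqref{eq:F} exists for a.e.\ $s$, and
\begin{equation}\label{eq:N}
\cN(h)(s)=\frac1{4\pi}\int n(s,\sigma)\dd\sigma,
\qquad
n=\Re\Big(\frac{W_\sigma^2}{W^2}\Big)\Re Z-h'(\sigma)\arg W .
\end{equation}

\medskip
\emph{Step 3: $n$ and $\partial_sn$ are quadratic in $V$.} Since
$\bar E=-e^{-i\alpha}E$ and $h'(\sigma)=2\Re W_\sigma$,
\[
n=\Re\big(aEW_\sigma^2\big)-2\Re(W_\sigma)\arg W,
\qquad
a=a(\alpha,W)=\frac{W-e^{-i\alpha}\bar W}{2W^2}.
\]
Differentiating $(e^{i\sigma}-e^{is})W=Y(\sigma)-Y(s)$ in $\sigma$ shows that, for
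a.e.\ $\sigma$, the function $W_\sigma(\cdot,\sigma)$ is locally Lipschitz away
from $\sigma$. Differentiating again, now in $s$, removes $Y$ altogether:
\[
EW_{\sigma s}=iW_\sigma-ie^{i\alpha}W_s .
\]
Therefore, off the diagonal and with $\sigma$ fixed,
\[
\partial_sn=\Re\Big[(E\,\partial_sa)W_\sigma^2+ia(2-e^{i\alpha})W_\sigma^2-2iae^{i\alpha}W_\sigma W_s\Big]
-2\Re(W_\sigma)\Im\Big(\frac{W_s}W\Big).
\]
Put $B=(W,\alpha W_s)$. By the chain rule and the smoothness of $E/\alpha$, the
factor $E\,\partial_sa$ is a smooth function of $(\alpha,B)$. Also, $\arg W$ is
$\Im W$ times a smooth function of $W$. Thus \emph{both $n$ and $\partial_sn$ are
real quadratic forms in $V$ whose coefficients are fixed smooth functions of
$(\alpha,B)$}. By Step~1, $(\alpha,B)$ stays in a fixed compact convex set on which
$|W-1|\le\frac12$. In particular $|n|+|\partial_sn|\le C|V|^2$.

\medskip
\emph{Step 4: there is no jump on the diagonal.} For a.e.\ $\sigma$, the derivative
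$h'(\sigma)$ exists and $\int|V|^2\dd s<\infty$. For such $\sigma$, Step~3 shows
that $n(\cdot,\sigma)$ has an integrable derivative away from $\sigma$, so it has
one-sided limits at $\sigma$. The term $h'(\sigma)\arg W$ is continuous there. The
one-sided limits of the other term vanish, because
$|aEW_\sigma^2|/|\alpha|\le C|V|^2$ is integrable in $s$. So
$n(\cdot,\sigma)\in W^{1,1}(\bS^1)$, with norm at most $C\int|V|^2\dd s$. This bound
is integrable in $\sigma$. Consequently the integral in \eqref{eq:N} converges for
every $s$ and defines a continuous $W^{1,1}$ function, with
\[
\cN(h)'=\frac1{4\pi}\int\partial_sn\dd\sigma .
\]

\medskip
\emph{Step 5: the estimates.} Write $n^h,V^h,B^h$ for the objects associated with
$h$. By Step~3,
\[
|n^h-n^g|+|\partial_sn^h-\partial_sn^g|
\le C\big(|V^h|+|V^g|\big)|V^{h-g}|+C|B^h-B^g|\,|V^g|^2 ,
\]
and $|B^h-B^g|\le C|h-g|_{W^{1,\infty}}$ by \eqref{eq:W} and \eqref{eq:V}.
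Integrating in $\sigma$ and using the Cauchy--Schwarz inequality and \eqref{eq:V},
we obtain \eqref{eq:Ndiff}. Finally, \eqref{eq:N}, \eqref{eq:V} and \eqref{eq:ReZ}
give, for every $s$ and a.e.\ $\sigma$,
\[
|n|\le C|h'|_{L^\infty}^2\Big(1+\frac{|h(\sigma)-h(s)|}{\alpha^2}\Big),
\]
which proves \eqref{eq:Nmax}.
\end{proof}

\begin{remark}\label{rem:moll}
Replace $h$ by $P_\eps h$ and let $\eps\to0$. Then $W$ converges pointwise off the
diagonal, and $V$ converges in $L^2(\bS^1\times\bS^1)$ by \eqref{eq:V}. The
coefficients of $n$ depend only on $(\alpha,W)$, so $\cN(P_\eps h)\to\cN(h)$ in
$L^1$. Hence $F(P_\eps h)\to F(h)$ in $L^1$, and the meaning of the equation does
not depend on how one integrates by parts in \eqref{eq:model}.
\end{remark}

\section{\emph{A priori} estimates in \texorpdfstring{$W^{1,\infty}$}{the Lipschitz class}}\label{sec:apriori}

From now on $\rho=1/(36K)$. If $\|h\|_\cX\le\rho$, then $h(t)\in H^{3/2}$ for
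a.e.\ $t$ by \eqref{eq:L1}, so Proposition~\ref{prop:N} applies at these times. By
\eqref{eq:Ngamma} and \eqref{eq:L1},
\[
\cN(h)\in L^1(0,\infty;W^{1,1})\subset L^1(0,\infty;C(\bS^1)).
\]

\begin{prop}\label{prop:decay}
Let $h\in\cX$ satisfy $\|h\|_\cX\le\rho$ and $h=P_th_0+S\cN(h)$. Then
\eqref{eq:decay} holds for every $t\ge0$.
\end{prop}

\begin{proof}
The function $u=e^{t/32}h'$ solves $\partial_tu+\frac14\Lambda u=f$ with
$f=\frac1{32}u+e^{t/32}\cN(h)'$. By Lemma~\ref{lem:gamma} and \eqref{eq:Ngamma},
\[
2uf\le\tfrac1{16}u^2+2K|h'|\,\Gamma(u)\le\big(\tfrac12+2K\rho\big)\Gamma(u)\le\Gamma(u).
\]
Since $S\Gamma(u)$ is finite a.e., Lemma~\ref{lem:square} gives
$u^2\le P_t\big((h_0')^2\big)\le|h_0'|_{L^\infty}^2$. This is the second inequality
in \eqref{eq:decay}. It implies
\[
K|h'(t)|_{L^\infty}^2\le b(t):=\tfrac1{32}|h_0'|_{L^\infty}e^{-t/32}\le1 .
\]
So, by \eqref{eq:Nmax}, Lemma~\ref{lem:max} applies to $h$ with this $b$, and
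\[
|h(t)|_{L^\infty}\le|h_0|_{L^\infty}+|h_0'|_{L^\infty}\big(1-e^{-t/32}\big).
\]
Adding the bound for $|h'(t)|_{L^\infty}$ gives the first inequality in
\eqref{eq:decay}.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

Let $c_0=\rho/6$ and $|h_0|_{W^{1,\infty}}\le c_0$. On the closed ball of radius
$\rho$ in $\cX$ define
\[
\Phi(h)=P_th_0+S\cN(h).
\]
Let $h$ and $g$ lie in this ball. Apply the positive operator $S$ to
\eqref{eq:Ndiff} and use the Cauchy--Schwarz inequality
$S(f_1f_2)\le(Sf_1^2)^{1/2}(Sf_2^2)^{1/2}$. It follows that each of
$\|\cN(h)-\cN(g)\|_\cY$ and $\|\cN(h)'-\cN(g)'\|_\cY$ is at most
\[
K\big(\|h\|_\cX+\|g\|_\cX+\|g\|_\cX^2\big)\|h-g\|_\cX\le3K\rho\,\|h-g\|_\cX .
\]
Lemma~\ref{lem:linear} now gives
\[
\|\Phi(h)-\Phi(g)\|_\cX\le18K\rho\,\|h-g\|_\cX=\tfrac12\|h-g\|_\cX,
\qquad
\|\Phi(0)\|_\cX\le3c_0=\tfrac12\rho .
\]
Thus $\Phi$ is a contraction of the ball into itself. Its fixed point $h$ solves
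\eqref{eq:NP} in the sense of Definition~\ref{def:weak} for every $T$. It is
bounded in $W^{1,\infty}$ and continuous in $H^1$ because it belongs to $\cX$. It
lies in $L^2([0,T);H^{3/2})$ by \eqref{eq:L1}, and it satisfies \eqref{eq:decay} by
Proposition~\ref{prop:decay}. \hfill$\Box$

\begin{remark}\label{rem:unique}
The solution is unique among weak solutions $g$ in the class of Theorem~\ref{thm}
with $\sup_t|g(t)|_{W^{1,\infty}}\le3c_0$. Indeed, for such $g$ we have
$\cN(g)\in L^1(0,T;W^{1,1})$ for every $T$ by \eqref{eq:Ngamma}, so
$g=P_th_0+S\cN(g)$. Lemma~\ref{lem:square} gives
$S\Gamma(g')\le c_0^2+\frac12S\Gamma(g')$. Hence
$\|g\|_\cX\le(3+\sqrt2)c_0\le\rho$, and $g$ is the fixed point of $\Phi$.
\end{remark}

\end{document}
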